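# Variation of stable birational types of hypersurfaces without weak factorization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Shinder's theorem that two very general hypersurfaces of given degree and dimension are not stably birational, provided that one smooth such hypersurface is stably irrational. The proof uses only resolution of singularities and the Białynicki-Birula decomposition. One cancellation lemma for $\mathbb G_m$-actions replaces weak factorization, the Larsen–Lunts theorem and the motivic specialization theorems.

## 1. Introduction

Throughout, $k$ is an uncountable algebraically closed field of characteristic zero. Varieties are integral. We write $X\sim Y$ if $X$ and $Y$ are *stably birational*, that is, if $X\times\mathbb P^a$ and $Y\times \mathbb P^b$ are birational for some $a,b$.

**Theorem 1** (Shinder). *Let $n,d\ge1$. Suppose that some smooth hypersurface of degree $d$ in $\mathbb P^{n+1}_k$ is not stably rational. Then two very general hypersurfaces of degree $d$ in $\mathbb P^{n+1}_k$ are not stably birational. More precisely, this holds for every pair in $\mathbb P(H^0(\mathbb P^{n+1},\mathcal O(d)))^2$ that lies on none of the countably many divisors defined over $\mathbb Q$.*

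Shinder [Sh] states this in the Fano range $d\le n+1$, which is the interesting case. Our proof does not need that restriction.

### Previous work

Shinder degenerates a hypersurface to a hyperplane arrangement, resolves the total space by toric methods, and computes in the Grothendieck ring of varieties. He then applies the Larsen–Lunts theorem [LL] and the specialization theorems of Nicaise and Shinder [NS]. He notes that logarithmic geometry can replace the toric resolution.

Nicaise and Ottem [NO2] refined and extended the theorem using the motivic volume of toroidal models [NO1]; see also Moe [Mo]. These deductions are short once the motivic volume is available. Its construction in [NS, NO1] rests on the weak factorization theorem [AKMW], as do [LL] and the birational specialization theorem of Kontsevich and Tschinkel [KT].

A second approach, due to Voisin (appendix to [Sh]) and Schreieder [Sc], uses algebraic cycles. Schreieder's version works in every characteristic. However, it assumes that some hypersurface has no decomposition of the diagonal, which is a stronger hypothesis than stable irrationality. Deep results establish that hypothesis in many cases, for example [EGS, BBPZ], but this route does not give Theorem 1 in full. For cubic and quartic threefolds, Voisin [Vo] has recently obtained sharper conclusions by Hodge theory.

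### What is new

The contribution is the proof, which is simpler in three ways.

1. **No weak factorization or motivic machinery.** The essential fact is that the alternating sum of the strata of a degeneration is a stable birational invariant (Proposition 3). This invariant comes from [NS, KT]. We prove its invariance directly. We borrow only the first step of weak factorization, Włodarczyk's birational cobordism [Wł], constructed by one blow-up as in [AKMW]. Lemma 2 then compares the two ends of the cobordism, so no quotients, torification or factorization are needed. I have not seen this argument elsewhere.

2. **No toric or logarithmic geometry.** We split off one hyperplane and induct on the degree. This familiar degeneration (compare [NO2]) has only double crossings, and we never need to evaluate its alternating sum.

3. **No theorem on the locus of stably birational fibres.** A standard isomorphism of fields (compare [Vi, Lemma 2.1]) takes its place.

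### The two results we quote

We abbreviate "simple normal crossings" to snc.

**(R) Resolution of singularities.** *Let $D$ be an effective Cartier divisor on a projective variety $V$. There is a birational morphism $V'\to V$, with $V'$ smooth and projective, such that the preimage of $D$ has snc support. It is an isomorphism over the open set where $V$ is smooth and $D$ has snc support. If $\mathbb G_m$ acts on $V$ preserving $D$, it can be chosen equivariant.*

This is Hironaka's theorem in functorial form. First resolve $V$ [Ko, Theorem 3.36], and then the reduced divisor ([BM, Theorem 3.4] or [BDMV, Theorem 1.4]). Functoriality gives equivariance [Ko, §3.4.1].

**(BB) Białynicki-Birula [BB].** *Let $\mathbb G_m$ act on a smooth projective variety $S$. The fixed locus is smooth, and the weights on $T_pS$ are constant along each of its connected components. Exactly one component $S^+$, the source, has no negative weight. A dense open subset of $S$ is a Zariski-locally trivial bundle of affine spaces over $S^+$. In particular, $S\sim S^+$.*

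## 2. The alternating sum of strata

We work in the free abelian group on stable birational classes of $k$-varieties. If $S$ is smooth and projective, but possibly disconnected or empty, $[S]$ denotes the sum of the classes of its components.

Let $C$ be a smooth projective curve with a point $0$. A *model* is a smooth projective variety $\mathcal X$ with a surjective morphism to $C$ whose special fibre $\mathcal X_0=\sum m_iE_i$ has snc support. The multiplicities $m_i>0$ are arbitrary.

Put $E_J=\bigcap_{j\in J}E_j$, with $E_\emptyset=\mathcal X$. The *strata* are the connected components of the $E_J$ with $J\neq\emptyset$. Define
$$
\sigma(\mathcal X)=\sum_{J\ne\emptyset}(-1)^{|J|-1}[E_J].
$$

**Lemma 2** (Cancellation). *Let $\mathbb G_m$ act on a model $\mathcal B$ so that $\mathcal B\to C$ is invariant. Write $\mathcal B_0=\sum m_iE_i$. Then*
$$
\sigma(\mathcal B)=\sum_{J\ne\emptyset}(-1)^{|J|-1}[E_J\cap\mathcal B^+].
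$$

*Proof.* Since $\mathbb G_m$ is connected, it preserves every stratum. Let $E_J^+$ be the union of the sources of the components of $E_J$. By (BB), $[E_J]=[E_J^+]$. Hence
$$
\sigma(\mathcal B)=\sum_Z c(Z),\qquad c(Z)=\sum_{J\neq\emptyset}(-1)^{|J|-1}[E_J^+\cap Z],
$$
where $Z$ runs over the connected components of the fixed locus of $\mathcal B$.

Fix $Z$. Let $\nu$ be the number of negative weights of $T\mathcal B$ along $Z$, counted with multiplicity. Let $w_i$ be the weight along $Z$ of the naturally linearized line bundle $\mathcal O(E_i)$. The canonical section of $\mathcal O(E_i)$ is invariant, and $\mathcal O(\sum m_iE_i)$ is pulled back from $C$, where the action is trivial. These two facts give, respectively,
$$
w_i\neq0\ \Longrightarrow\ Z\subset E_i,\qquad\text{and}\qquad \sum m_iw_i=0. \tag{1}
$$
At a point $p\in E_J\cap Z$, the normal space to $E_J$ is $\bigoplus_{j\in J}\mathcal O(E_j)|_p$. So $T_pE_J$ has $\nu-\#\{j\in J:w_j<0\}$ negative weights, and
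$$
E_J^+\cap Z=\begin{cases}E_J\cap Z&\text{if }\#\{j\in J:w_j<0\}=\nu,\\ \emptyset&\text{otherwise.}\end{cases}\tag{2}
$$

If $Z=\mathcal B^+$, there are no negative tangent weights, so $c(Z)$ is the sum in the statement.

Suppose that $Z\ne\mathcal B^+$, so that $\nu>0$. We show that $c(Z)=0$. If all $w_i$ vanish, every set in (2) is empty. Otherwise (1) gives an index $i$ with $w_i>0$ and $Z\subset E_i$. Then (2) shows that
$$
E_J^+\cap Z=E_{J\cup\{i\}}^+\cap Z\qquad\text{for all }J\not\ni i.
$$
For $J=\emptyset$ both sets are empty. The remaining terms of $c(Z)$ cancel in pairs. ∎

**Proposition 3.** *If the generic fibres of two models $\mathcal X,\mathcal Y$ are stably birational over $k(C)$, then $\sigma(\mathcal X)=\sigma(\mathcal Y)$.*

*Proof.* Multiplying a model by a projective space does not change $\sigma$. So we may assume that $\mathcal X$ and $\mathcal Y$ are birational over $C$. Applying (R) to the closure of the graph gives a model dominating both. We may therefore assume that there is a birational morphism $\mathcal Y\to\mathcal X$ over $C$. It is the blow-up of an ideal sheaf $I$ [Ha, II.7.17].

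Let $\mathbb G_m$ act on $\mathcal X\times\mathbb P^1$ by scaling the coordinate $z$ of $\mathbb P^1$. Let $\mathcal B'$ be the blow-up of $\mathcal X\times\mathbb P^1$ along the invariant subscheme $V(I)\times\{z=0\}$. It contains a copy of $\mathcal X$ at $z=\infty$. It also contains a copy of $\mathcal Y$, namely the strict transform of $\{z=0\}$.

Near each of these two divisors, $\mathcal B'$ is locally the product of the divisor with $\mathbb A^1$, compatibly with the maps to $C$. For $\mathcal X$ this is clear, with coordinate $1/z$. For $\mathcal Y$, take an affine open $\operatorname{Spec}A\subset\mathcal X$ and a nonzero section $f$ of $I$ on it. The corresponding chart of $\mathcal B'$ is
$$
\operatorname{Spec}A[z,\,I/f,\,z/f]=\operatorname{Spec}A[I/f]\times\mathbb A^1,
$$
with coordinate $z/f$ on $\mathbb A^1$. The zero sections of these charts cover $\mathcal Y$. The group acts on the factor $\mathbb A^1$ with weight $1$ near $\mathcal Y$, and with weight $-1$ near $\mathcal X$.

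In particular, near both divisors $\mathcal B'$ is smooth and its special fibre has snc support. By (R), there is an equivariant model $\mathcal B\to\mathcal B'$ that is an isomorphism near both. Its source is $\mathcal Y$. By the product description, the components of $\mathcal B_0$ cut out the components of $\mathcal Y_0$ transversally on $\mathcal Y$. Thus Lemma 2 says that $\sigma(\mathcal B)=\sigma(\mathcal Y)$.

For the inverse action the source is $\mathcal X$, and the same lemma gives $\sigma(\mathcal B)=\sigma(\mathcal X)$. ∎

## 3. Splitting off a hyperplane

**Lemma 4.** *Let $n\geq1$ and $d\ge2$. Let $L,G,F$ be forms of degrees $1,d-1,d$ on $\mathbb P^{n+1}$ such that $V(LGF)$ is a reduced snc divisor. Let $t\in k(C)^\times$ vanish at $0$. Then $V(LG+tF)\subset\mathbb P^{n+1}_{k(C)}$ is the generic fibre of a model in which every stratum is stably birational to $V(G)$, to a component of $V(L,G)$, or to a point.*

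*Proof.* Put $H=V(L)$ and $D=V(L,G)$. Let $s$ be a uniformizer at $0$, and let $m$ be the order of vanishing of $t$.

Blow up $\mathbb P^{n+1}\times C$ successively $m$ times, each time along the special fibre of the strict transform of $H\times C$. The result $P$ is smooth, and its special fibre is an snc chain $P_0\cup\dots\cup P_m$. Here $P_0=\mathbb P^{n+1}$. For $i\geq1$, the component $P_i$ is a $\mathbb P^1$-bundle over $H$, and $P_{i-1}\cap P_i\cong H$.

Work near the special fibre, over a standard affine chart of $\mathbb P^{n+1}$, and write $\ell,g,f$ for the dehomogenized forms. The $i$-th centre is $\{\ell/s^{i-1}=s=0\}$. By induction on $i$, after the $i$-th blow-up $[\ell:s^i]$ is a morphism to $\mathbb P^1$ that equals $[1:0]$ on $P_0,\dots,P_{i-1}$ and is a fibre coordinate on $P_i$. Since $t/s^m$ is a unit, the same holds for $[a:b]:=[\ell:t]$ with $i=m$.

Let $\mathcal X\subset P$ be the closure of $V(LG+tF)$. Its local equation is $ag+bf=0$, since this equation is correct off the special fibre and vanishes identically on no $P_i$. Its scheme-theoretic intersections with the strata of $P$ are therefore as follows.

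| Stratum of $P$ | Intersection with $\mathcal X$ |
|---|---|
| $P_0$ | $V(G)$ |
| $P_{i-1}\cap P_i$, for $1\le i\le m$ | $D$ |
| $P_i$, for $0<i<m$ | a Zariski-locally trivial $\mathbb P^1$-bundle over $D$ |
| $P_m$ | the blow-up of $H\cong\mathbb P^n$ along $V(L,G,F)$ |

By the snc hypothesis, each entry on the right is a smooth divisor in the stratum on the left. So at each point of $\mathcal X_0$, the equations of $\mathcal X$ and of the $P_i$ through that point have independent differentials. Hence $\mathcal X$ is smooth along $\mathcal X_0$, and $\mathcal X_0$ is snc. Its strata are the components of the entries on the right.

The generic fibre is smooth, because the pencil contains the smooth member $V(F)$. Resolving any singularities in the other fibres by (R) gives the model. ∎

## 4. Proof of the theorem

Call a form *generic* over a subfield $k_0\subset k$ if its coefficients are algebraically independent over $k_0$. Generic forms define smooth hypersurfaces, and they exist whenever $k_0$ is countable. We write $k_0(Q)$ for the field generated over $k_0$ by the coefficients of a form $Q$.

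**Proposition 5.** *Let $n,d\ge1$. Let $W$ be a smooth projective $k$-variety defined over a countable subfield $k_0$. Suppose that $W\sim V(\Phi)$, where $\Phi$ is a form of degree $d$ on $\mathbb P^{n+1}$ that is generic over $k_0$. Then:*

*(a) every smooth hypersurface of degree $d$ in $\mathbb P^{n+1}$ is stably birational to $W$;*

*(b) $W$ is stably rational.*

*Proof.* Let $Q$ be any form of degree $d$, and let $F$ be a form of degree $d$ generic over $k_0(Q)$. Let $t$ be an indeterminate. The coefficients of $Q+tF$ are algebraically independent over $k_0$. So there is a $k_0$-isomorphism $k_0(\Phi)\to k_0(Q+tF)$ taking $\Phi$ to $Q+tF$.

It extends to an isomorphism $k\to\overline{k(t)}$, because both fields are algebraically closed of transcendence degree $|k|$ over these countable subfields. Since $W$ is defined over $k_0$, transporting the relation $V(\Phi)\sim W$ along this isomorphism gives
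$$
V(Q+tF)\sim W\quad\text{over }\overline{k(t)}.
$$
This equivalence is defined over a finite extension of $k(t)$. Write that extension as $k(C)$, with $C$ a smooth projective curve, and choose a zero $0\in C$ of $t$. Comparing with the model $W\times C$, Proposition 3 gives
$$
\sigma(\mathcal X)=[W]\quad\text{for every model $\mathcal X$ with generic fibre }V(Q+tF).\tag{3}
$$

(a) Suppose that $V(Q)$ is smooth. The closure of $V(Q+tF)$ in $\mathbb P^{n+1}\times C$ is smooth over a neighbourhood of $0$. By (R) it yields a model with special fibre $V(Q)$. Then (3) reads $[V(Q)]=[W]$.

(b) We use induction on $d$, for all $n\ge1$ at once. The case $d=1$ is clear.

For $d\ge2$, take $Q=x_0G$, where $x_0$ is a coordinate and $G$ is generic over $k_0$ of degree $d-1$. The coefficients of $G$ and $F$ are jointly algebraically independent, so $V(x_0GF)$ is reduced and snc by Bertini's theorem. Let $\mathcal X$ be the model of Lemma 4 with $L=x_0$.

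Equation (3) holds in a free abelian group, so $W$ is stably birational to some stratum of $\mathcal X$. Thus $W$ is stably birational to a point, to $V(G)$, or to a component of $V(x_0,G)$. In the first case we are done. In the second, the induction hypothesis applies to $G$. In the third, the component is a point if $n=1$. If $n\ge2$, it is the hypersurface in $\mathbb P^n$ defined by $G|_{x_0=0}$. This form has degree $d-1$ and is generic over $k_0$, so the induction hypothesis applies again. ∎

*Proof of Theorem 1.* Let $(X,X')$ be a pair of hypersurfaces lying on no divisor defined over $\mathbb Q$. After rescaling by independent transcendentals, their equations $\Phi,\Phi'$ have jointly algebraically independent coefficients.

Suppose that $X\sim X'$. Apply Proposition 5 with $W=X'$ and $k_0=\mathbb Q(\Phi')$. By (a) and (b), every smooth hypersurface of degree $d$ in $\mathbb P^{n+1}$ is stably rational. This contradicts the hypothesis. ∎

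## References

The proofs rely only on [BB], [BM] (or [BDMV]), [Ha] and [Ko]. The other works are cited for credit and comparison.

- [AKMW] D. Abramovich, K. Karu, K. Matsuki, J. Włodarczyk, *Torification and factorization of birational maps*, J. Amer. Math. Soc. 15 (2002).
- [BB] A. Białynicki-Birula, *Some theorems on actions of algebraic groups*, Ann. of Math. 98 (1973), 480–497.
- [BBPZ] C. Böhning, H.-C. Graf von Bothmer, A. Pirutka, Z. Zhang, *Stable irrationality of quartic hypersurfaces*, arXiv:2611.15702.
- [BDMV] E. Bierstone, S. Da Silva, P. Milman, F. Vera Pacheco, *Desingularization by blowings-up avoiding simple normal crossings*, Proc. Amer. Math. Soc. 142 (2014); arXiv:1206.5316.
- [BM] E. Bierstone, P. Milman, *Resolution except for minimal singularities I*, Adv. Math. 231 (2012); arXiv:1107.5595.
- [EGS] P. Engel, O. de Gaay Fortman, S. Schreieder, *Matroids and the integral Hodge conjecture for abelian varieties*, arXiv:2507.15704.
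- [Ha] R. Hartshorne, *Algebraic Geometry*, Springer, 1977.
- [Ko] J. Kollár, *Lectures on Resolution of Singularities*, Princeton University Press, 2007.
- [KT] M. Kontsevich, Yu. Tschinkel, *Specialization of birational types*, Invent. Math. 217 (2019), 415–432.
- [LL] M. Larsen, V. Lunts, *Motivic measures and stable birational geometry*, Mosc. Math. J. 3 (2003).
- [Mo] S. W. Moe, *On stable rationality of polytopes*, arXiv:2311.01144.
- [NO1] J. Nicaise, J. C. Ottem, *A refinement of the motivic volume, and specialization of birational types*, arXiv:2004.08161.
- [NO2] J. Nicaise, J. C. Ottem, *Tropical degenerations and stable rationality*, Duke Math. J. 171 (2022); arXiv:1911.06138.
- [NS] J. Nicaise, E. Shinder, *The motivic nearby fiber and degeneration of stable rationality*, Invent. Math. 217 (2019); arXiv:1708.02790.
- [Sc] S. Schreieder, *Variation of stable birational types in positive characteristic*, arXiv:1903.06143.
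- [Sh] E. Shinder, *Variation of stable birational types of hypersurfaces*, with an appendix by C. Voisin, arXiv:1903.02111.
- [Vi] C. Vial, *Algebraic cycles and fibrations*, Doc. Math. 18 (2013), 1521–1553.
- [Vo] C. Voisin, *On the stable birational type of Fano threefolds*, arXiv:2611.14417.
- [Wł] J. Włodarczyk, *Birational cobordisms and factorization of birational maps*, J. Algebraic Geom. 9 (2000), 425–449.
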